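\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\op}{\operatorname}
\newcommand{\mcl}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathbf h}
\newcommand{\perm}{{\boldsymbol{\pi}}}

\title{Permutons, space-filling SLE, and a short proof that\\ monotone subsequences are sublinear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
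Borga, Gwynne, and Sun (2022) considered random permutons built from two space-filling Schramm-Loewner evolution (SLE) curves on a Liouville quantum gravity (LQG) sphere. For a family which contains the skew Brownian permutons and the meandric permuton, they proved that any permutations converging to the permuton have sublinear longest increasing and decreasing subsequences.

We give a simpler proof of this theorem. It rests on one observation: as $w\to z$, the event that the two curves visit $z$ and $w$ in opposite orders keeps a constant probability and becomes independent of every fixed event. The proof uses no LQG theory and no analysis of how the boundaries of the two curves meet. It also gives more, since the LQG area measure can be replaced by any non-atomic probability measure of full support which is independent of the curves.
\end{abstract}

\tableofcontents

\section{Introduction}
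\label{sec-intro}

\subsection{Overview}

Large permutations can be studied through their limit shapes, called \textbf{permutons}. These are the Borel probability measures on $[0,1]^2$ with uniform marginals, and they carry the topology of weak convergence.

\begin{defn}
Let $\sigma$ be a permutation of $\{1,\dots,n\}$ and write $|\sigma|=n$. The permuton $\perm_\sigma$ spreads mass $1/n$ uniformly over each of the $n$ squares $[\frac{j-1}{n},\frac jn]\times[\frac{\sigma(j)-1}{n},\frac{\sigma(j)}{n}]$. We write $\op{LIS}(\sigma)$ (resp.\ $\op{LDS}(\sigma)$) for the largest size of a set of indices on which $\sigma$ increases (resp.\ decreases).
\end{defn}

Borga, Gwynne, and Sun~\cite{bgs} studied permutons which compare the orders in which two space-filling SLE curves visit the plane. The first of their main results~\cite[Theorem 1.13]{bgs} states that, for two natural couplings of the curves, $\op{LIS}$ and $\op{LDS}$ are sublinear along every sequence of permutations which converges to such a permuton. The purpose of this paper is to give a short proof of that theorem. The other results of~\cite{bgs} are independent of it, and we do not revisit them.

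From outside the paper we need only the basic facts about the construction of space-filling SLE which are listed in Section~\ref{sec-sle}. The argument itself is in Section~\ref{sec-proof}.

\subsection{Permutons constructed from SLEs and a measure}
\label{sec-setting}

Fix $\kappa_1,\kappa_2>4$. For $i\in\{1,2\}$, let $\eta_i$ be a whole-plane space-filling SLE$_{\kappa_i}$ from $\infty$ to $\infty$, at first viewed modulo time parametrization. We assume that one of the following holds (see Section~\ref{sec-sle} for the terminology).
\begin{itemize}
\item \textbf{Independent case.} The curves $\eta_1$ and $\eta_2$ are independent.
\item \textbf{Coupled case.} We have $\kappa_1=\kappa_2$, and $\eta_1,\eta_2$ are the space-filling counterflow lines of angles $0$ and $\alpha$ of one whole-plane Gaussian free field, where $\alpha\in\BB R\setminus\pi\BB Z$.
\end{itemize}

Let $\mu$ be a random Borel probability measure on $\BB C$, independent of $(\eta_1,\eta_2)$, which a.s.\ has no atoms and charges every non-empty open set. Parametrize the curves by $[0,1]$ so that $\mu(\eta_i([0,t]))=t$ for all $t$. Choose a Lebesgue measurable $\psi:[0,1]\to[0,1]$ with $\eta_2\circ\psi=\eta_1$, and define
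\begin{equation}\label{eqn-permuton}
\perm(A):=\op{Leb}\{t\in[0,1]:(t,\psi(t))\in A\},\qquad\text{for Borel sets $A\subset[0,1]^2$}.
\end{equation}

The setting of~\cite[Theorem 1.13]{bgs} is the special case in which $\mu$ is the area measure of a unit area $\gamma$-LQG sphere, for an arbitrary $\gamma\in(0,2)$. The coupled pairs considered there have $\alpha=\theta-\pi/2$ with $\theta\in(-\pi/2,\pi/2)$, so they satisfy our assumption on $\alpha$. Two examples are of particular interest.
\begin{itemize}
\item The \textbf{meandric permuton} of~\cite{bgs} is the independent case with $\kappa_1=\kappa_2=8$ and $\gamma^2=(17-\sqrt{145})/3$.
\item The \textbf{skew Brownian permutons} with parameters $(\rho,q)\in(-1,1)\times(0,1)$ arise in the coupled case with $\kappa_1=\kappa_2=16/\gamma^2$~\cite[Theorem 1.17]{borga-skew}. They include the limits of uniform Baxter, semi-Baxter, and strong-Baxter permutations~\cite{bm-baxter,borga-strong}.
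\end{itemize}

\subsection{Main result}
\label{sec-result}

\begin{thm}\label{thm-main}
Let $\perm$ be as in~\eqref{eqn-permuton}, in either the independent or the coupled case. Suppose that $\{\sigma_n\}_{n\in\BB N}$ are random permutations with $|\sigma_n|\to\infty$ such that $\perm_{\sigma_n}\to\perm$ in law. Then
\[
\frac{\op{LIS}(\sigma_n)}{|\sigma_n|}\to0\quad\text{and}\quad\frac{\op{LDS}(\sigma_n)}{|\sigma_n|}\to0\qquad\text{in probability}.
\]
\end{thm}

When $\mu$ is the LQG area measure, this is~\cite[Theorem 1.13]{bgs} for its full range of parameters. Several related results are known.
\begin{itemize}
\item For the Brownian separable permutons, which are not covered here, sublinearity was proved in~\cite{bassino-lis}. For permutations sampled from these permutons, power-law bounds were obtained in~\cite{bdg} and a scaling limit in~\cite{abbds}.
\item Borga, Gwynne, and Sol\'e-Pi~\cite{bgsp} recently found the growth exponent of $\op{LIS}$ for several models, including uniform Baxter and strong-Baxter permutations.
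\end{itemize}
These finer results concern particular sequences of permutations, whereas Theorem~\ref{thm-main} allows every sequence with the given limit; see the survey~\cite{bfw} for this distinction. To our knowledge, the argument of~\cite[Section 3]{bgs} is the only earlier proof of the general statement.

We keep two ideas from that argument. The first is to reduce the theorem to showing that $\mu(X)=0$ for each set $X\subset\BB C$ which the two curves visit in the same order. The second is to look at a density point of $X$. What remains is the main step: one must show that, for $\mu$-a.e.\ $z$, the points whose order relative to $z$ differs between the two curves have positive upper density at $z$.

In~\cite{bgs} this step has two parts. First, a region bounded by four SLE-type curves is shown to have non-empty interior. This uses flow line interaction rules and the Jordan curve theorem in the coupled case, and a crossing estimate and tail triviality in the independent case. Second, the LQG mass of this region is controlled at all scales. This uses the resampling of marked points on the quantum sphere, absolute continuity with respect to a free field with a logarithmic singularity, and the LQG coordinate change formula.

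We need neither part. We freeze $\mu$ and look at one pair of points $z,w$ at a time. By symmetry, the probability $p$ that the curves order $z$ and $w$ differently is the same for all pairs, so it is unchanged when we average $w$ against any non-atomic measure. A short Gaussian computation shows that this event forgets every fixed event as $w\to z$. We apply this to the event that the density at $z$ is zero, and conclude that the latter has probability zero.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Gaussian free field}
\label{sec-gff}

Fix $\chi>0$. The \textbf{whole-plane Gaussian free field (GFF) modulo $2\pi\chi$}, denoted by $\wh h$, is obtained from a whole-plane GFF by adding an independent uniform constant in $[0,2\pi\chi)$ and then identifying fields which differ by an element of $2\pi\chi\BB Z$; see~\cite[Section 2.2]{ig4}. The random variables
\[
e_f(\wh h):=e^{i(\wh h,f)},\qquad\text{for real $f\in C_c^\infty(\BB C)$ with $\chi\textstyle\int f\in\BB Z$},
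\]
are well defined and generate $\sigma(\wh h)$. They form a group under multiplication, so by the monotone class theorem their linear span is dense in $L^2(\sigma(\wh h))$. Averaging over the uniform constant and then over the Gaussian field gives
\begin{equation}\label{eqn-char}
\BB E[e_f(\wh h)]=\one_{\{\int f=0\}}\,e^{-\mcl E(f,f)/2},\quad\text{where}\quad \mcl E(f,g):=\iint f(x)g(y)\log\frac1{|x-y|}\,d^2x\,d^2y .
\end{equation}

For distinct $z,w\in\BB C$, let
\begin{equation}\label{eqn-zoom}
T_{z,w}\wh h:=\wh h\big(z+(w-z)\,\cdot\,\big)-\chi\arg(w-z).
\end{equation}
This is the field seen in the coordinate which places $z$ at $0$ and $w$ at $1$. By~\eqref{eqn-char}, both $T_{z,w}\wh h$ and $\wh h+c$, for $c\in\BB R$, have the same law as $\wh h$.

\subsection{Space-filling SLE}
\label{sec-sle}

Let $\kappa>4$ and $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. Miller and Sheffield~\cite[Section 1.2.3]{ig4} use the flow lines of $\wh h$ started from a countable dense set, such as $\BB Q^2$, to order that set. They show that the order is traced by a continuous space-filling curve from $\infty$ to $\infty$, which a.s.\ does not depend on the choice of the dense set. Viewed modulo time parametrization, this curve is a measurable function $\Gamma_\kappa(\wh h)$ of the field, and it is called \textbf{whole-plane space-filling SLE$_\kappa$}. The \textbf{space-filling counterflow line of angle $\alpha$} is $\Gamma_\kappa(\wh h+\alpha\chi)$.

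We use the following standard facts from~\cite{ig4}. Reviews can be found in~\cite[Section 2]{hs} and~\cite[Section 1.4.2]{ghs}.
\begin{enumerate}[(S1)]
\item Each fixed $z\in\BB C$ is a.s.\ hit exactly once by $\Gamma_\kappa(\wh h)$.
\item For fixed $z\ne w$, a.s.\ $\Gamma_\kappa(\wh h)$ is the image of $\Gamma_\kappa(T_{z,w}\wh h)$ under $u\mapsto z+(w-z)u$. This is the coordinate change rule for flow lines~\cite[Section 1.2.1]{ig4}.
\item The order in which $\Gamma_\kappa(\wh h)$ hits the points of $\BB Q^2$ a.s.\ determines the curve, and the curve a.s.\ determines $\wh h$ modulo $2\pi\chi$~\cite[Theorems 1.10 and 1.16]{ig4}.
\end{enumerate}

Only the law of $\perm$ matters in Theorem~\ref{thm-main}, so we may realize the curves as follows.
\begin{itemize}
\item In the independent case, $\eta_i=\Gamma_{\kappa_i}(\wh h_i)$ for independent fields $\wh h_1,\wh h_2$. We set $\hh:=(\wh h_1,\wh h_2)$ and let $T_{z,w}$ act on each field, with its own value of $\chi$.
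\item In the coupled case, $\eta_1=\Gamma_{\kappa_1}(\wh h)$ and $\eta_2=\Gamma_{\kappa_1}(\wh h+\alpha\chi)$. We set $\hh:=\wh h$.
\end{itemize}
In both cases we take $\hh$ independent of $\mu$.

\subsection{The permuton in terms of hitting times}

For $z\in\BB C$, let $\tau_i(z)$ be the first time at which $\eta_i$ hits $z$, and let $\tau:=(\tau_1,\tau_2)$. Each $\tau_i$ is injective. It is jointly measurable in $z$ and the curve, since $\tau_i(z)\le t$ if and only if $z\in\eta_i([0,t])$.

\begin{lem}\label{lem-push}
Almost surely, $\perm$ is the pushforward of $\mu$ under $\tau$.
\end{lem}
\begin{proof}
We have $\mu\{\tau_1\le t\}=\mu(\eta_1([0,t]))=t$, so $\tau_1$ pushes $\mu$ forward to Lebesgue measure. Hence $\perm$ is the pushforward of $\mu$ under $z\mapsto(\tau_1(z),\psi(\tau_1(z)))$. By (S1), independence, and Fubini's theorem, a.s.\ $\mu$-a.e.\ $z$ is hit only once by $\eta_2$. For such $z$, the identity $\eta_2(\psi(\tau_1(z)))=z$ forces $\psi(\tau_1(z))=\tau_2(z)$.
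\end{proof}

\section{Monotone subsequences are sublinear}
\label{sec-proof}

\subsection{From subsequences to monotone sets}

We begin with a compactness argument. It is a variant of~\cite[Proposition 3.2]{bgs} and of Dubach's semicontinuity result~\cite[Proposition 2.1]{dubach}, and we include the proof for completeness.

\begin{defn}
A set $A\subset[0,1]^2$ is \textbf{increasing} (resp.\ \textbf{decreasing}) if $(x-x')(y-y')\ge0$ (resp.\ $\le0$) for all $(x,y),(x',y')\in A$.
\end{defn}

\begin{lem}\label{lem-reduction}
Let $\perm$ be a random permuton which a.s.\ gives zero mass to every closed increasing set. If $|\sigma_n|\to\infty$ and $\perm_{\sigma_n}\to\perm$ in law, then $\op{LIS}(\sigma_n)/|\sigma_n|\to0$ in probability. The same holds with decreasing sets and $\op{LDS}$.
\end{lem}
\begin{proof}
Fix $c>0$. Let $K$ be the set of probability measures on $[0,1]^2$ which give mass at least $c$ to some closed increasing set. We claim that $K$ is closed. Suppose that $m_n\to m$ and $m_n(A_n)\ge c$ for closed increasing sets $A_n$. Along a subsequence, $m_n|_{A_n}$ converges to a measure $\nu\le m$ of total mass at least $c$. The set of pairs with $(x-x')(y-y')<0$ is open and is null for each $m_n|_{A_n}\otimes m_n|_{A_n}$, so it is null for $\nu\otimes\nu$. Thus $\op{supp}\nu$ is increasing. Since $m(\op{supp}\nu)\ge c$, we get $m\in K$.

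Let $\perm'_n$ be the uniform probability measure on the points $(j,\sigma_n(j))/|\sigma_n|$. Its Prokhorov distance from $\perm_{\sigma_n}$ is at most $\sqrt2/|\sigma_n|$, so $\perm_n'\to\perm$ in law. By the portmanteau theorem,
\[
\limsup_{n\to\infty}\BB P\big[\op{LIS}(\sigma_n)\ge c|\sigma_n|\big]\le\limsup_{n\to\infty}\BB P[\perm_n'\in K]\le\BB P[\perm\in K]=0 .
\]
The statement for $\op{LDS}$ follows by reflecting the square.
\end{proof}

\subsection{Inversions between nearby points}

For $z,w\in\BB C$, define the \textbf{inversion indicator}
\[
I(z,w):=\one\big\{(\tau_1(z)-\tau_1(w))(\tau_2(z)-\tau_2(w))<0\big\},\qquad\text{and let}\qquad p:=\BB E[I(0,1)].
\]
The indicator does not depend on how the curves are parametrized, so it is determined by $\hh$. Write $I(0,1)=G(\hh)$. Since $T_{z,w}$ commutes with adding a constant, (S2) shows that for fixed $z\ne w$,
\begin{equation}\label{eqn-covariant}
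I(z,w)=G(T_{z,w}\hh)\quad\text{a.s.},\qquad\text{and in particular}\qquad\BB E[I(z,w)]=p .
\end{equation}
We need two facts: $p$ is non-trivial, and $I(z,w)$ decorrelates from any fixed event as $w\to z$.

\begin{lem}\label{lem-p}
We have $0<p<1$.
\end{lem}
\begin{proof}
By (S2), the probability that $\eta_i$ hits $z$ before $w$ is the same for all $z\ne w$. Exchanging $z$ and $w$ shows that it equals $1/2$. So $p=1/2$ in the independent case.

In the coupled case, suppose that $p\in\{0,1\}$. By~\eqref{eqn-covariant}, adding $\alpha\chi$ to $\wh h$ a.s.\ preserves the order of $\BB Q^2$ if $p=0$, and a.s.\ reverses it if $p=1$. Since $\wh h+\alpha\chi$ has the law of $\wh h$, we can apply this twice. In either case, $\wh h$ and $\wh h+2\alpha\chi$ a.s.\ induce the same order on $\BB Q^2$. By (S3), these two fields agree modulo $2\pi\chi$. Hence $\alpha\in\pi\BB Z$, contrary to our assumption.
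\end{proof}

\begin{lem}\label{lem-mixing}
For each $z\in\BB C$ and each event $E\in\sigma(\hh)$,
\begin{equation}\label{eqn-mixing}
\lim_{w\to z,\ w\ne z}\BB E[\one_E\,I(z,w)]=p\,\BB P[E].
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{eqn-covariant}, it is enough to show that for all square integrable $F_1,F_2$,
\begin{equation}\label{eqn-mixing-general}
\lim_{w\to z}\BB E[F_1(\hh)F_2(T_{z,w}\hh)]=\BB E[F_1(\hh)]\,\BB E[F_2(\hh)].
\end{equation}
Since $T_{z,w}$ preserves the law of $\hh$, the expectation on the left is at most $\|F_1\|_2\|F_2\|_2$ in absolute value. So it suffices to check~\eqref{eqn-mixing-general} on a family with dense linear span. For two independent fields we take products of functions of one field each, and then both sides factor. We are left with a single field $\wh h$ and with $F_1=e_f$, $F_2=e_g$ as in Section~\ref{sec-gff}.

Put $a:=w-z$, $m:=\int g$, and $g_a(x):=|a|^{-2}g((x-z)/a)$. Then $\int g_a=m$ and
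\[
\BB E[e_f(\wh h)\,e_g(T_{z,w}\wh h)]=e^{-i\chi m\arg a}\,\BB E[e_{f+g_a}(\wh h)].
\]
If $\int f+m\ne0$, then both sides of~\eqref{eqn-mixing-general} vanish by~\eqref{eqn-char}. Suppose that $\int f+m=0$. The function $V(y):=-\int f(x)\log|x-y|\,d^2x$ is continuous, so a change of variables gives
\[
\mcl E(f+g_a,f+g_a)=\mcl E(f,f)+\mcl E(g,g)+m^2\log\frac1{|a|}+2mV(z)+o(1)\qquad\text{as $a\to0$}.
\]
If $m=0$, then by~\eqref{eqn-char} both sides of~\eqref{eqn-mixing-general} equal $e^{-\mcl E(f,f)/2-\mcl E(g,g)/2}$. If $m\ne0$, then the last display tends to $+\infty$, and both sides equal zero.
\end{proof}

\begin{remark}
Checking mixing on exponentials is the classical method for Gaussian dynamical systems~\cite[Chapter 14]{cfs}. Lemma~\ref{lem-mixing} is closely related to the triviality of the germ $\sigma$-algebra of $\wh h$, proved by Holden and Sun~\cite[Lemma 2.2]{hs}. The constant $p$ is the expected proportion of inversions of $\perm$. For the skew Brownian permutons it was computed in~\cite[Proposition 1.14]{bhsy}, but we do not need its value.
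\end{remark}

\subsection{Monotone sets have zero mass}

The next proof uses the principle, which goes back to R\'enyi's work on mixing sequences~\cite{renyi}, of testing such a sequence against an event defined by the sequence itself.

\begin{prop}\label{prop-null}
Suppose that $\mu$ is deterministic. Almost surely, $\mu(X)=0$ for every Borel set $X\subset\BB C$ such that $I$ is constant on the pairs of distinct points of $X$.
\end{prop}
\begin{proof}
We treat the sets on which $I=0$. For those on which $I=1$, replace $I$ and $p$ by $1-I$ and $1-p$ throughout.

Let $S_k(z)$ be the half-open dyadic square of side $2^{-k}$ which contains $z$. Define
\[
Y_k(z):=\frac1{\mu(S_k(z))}\int_{S_k(z)}I(z,w)\,d\mu(w)\in[0,1]\qquad\text{and}\qquad E_z:=\Big\{\lim_{k\to\infty}Y_k(z)=0\Big\}.
\]
Fix $z\in\BB C$ and note that $E_z\in\sigma(\hh)$. Then
\begin{equation}\label{eqn-key}
0=\lim_{k\to\infty}\BB E[\one_{E_z}Y_k(z)]=\lim_{k\to\infty}\frac1{\mu(S_k(z))}\int_{S_k(z)}\BB E[\one_{E_z}I(z,w)]\,d\mu(w)=p\,\BB P[E_z].
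\end{equation}
The first equality is dominated convergence, and the second is Fubini's theorem. The third follows from Lemma~\ref{lem-mixing}, since $S_k(z)$ shrinks to $z$ and $\mu(\{z\})=0$. By Lemma~\ref{lem-p}, we get $\BB P[E_z]=0$. By Fubini's theorem again, a.s.
\begin{equation}\label{eqn-no-density}
\mu\{z\in\BB C:Y_k(z)\to0\}=0 .
\end{equation}

Fix an outcome for which~\eqref{eqn-no-density} holds, and let $X$ be any Borel set with $I=0$ on $X\times X$. For $z\in X$,
\[
Y_k(z)\le\frac{\mu(S_k(z)\setminus X)}{\mu(S_k(z))}.
\]
By martingale convergence on the probability space $(\BB C,\mu)$ with the dyadic filtration, the right side tends to zero for $\mu$-a.e.\ $z\in X$. Now~\eqref{eqn-no-density} gives $\mu(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $\mu$ is independent of $\hh$, we can apply Proposition~\ref{prop-null} conditionally on $\mu$. Fix an outcome for which its conclusion and that of Lemma~\ref{lem-push} hold. Let $A\subset[0,1]^2$ be closed and let $X:=\tau^{-1}(A)$. If $A$ is increasing, then $I(z,w)=0$ for all $z,w\in X$. If $A$ is decreasing, then $I(z,w)=1$ for all distinct $z,w\in X$, because $\tau_1$ and $\tau_2$ are injective. In both cases $\perm(A)=\mu(X)=0$. The theorem now follows from Lemma~\ref{lem-reduction}.
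\end{proof}

\begin{remark}
It is noted in~\cite[Remarks 1.2 and 3.7]{bgs} that the proof given there adapts to measures equivalent to Lebesgue measure, and that what it requires of the measure is approximate scale invariance near a typical point. The computation~\eqref{eqn-key} shows that no such invariance is needed: the symmetry of the curves is enough.
\end{remark}

\end{document}
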